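\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nri}{n\rightarrow\infty}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[]{A Short Proof of the Lemniscate Theorem for the Bergman Shift Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simanek characterized the measures for which a polynomial in the Bergman shift operator is asymptotically a multiple of a power of the right shift.  We derive his theorem from one identity and the inequality $2xy\leq x^2+y^2$.  The same calculation gives explicit estimates in both directions, with constants that do not depend on the measure.
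\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout this paper, $\mu$ is a finite positive Borel measure on $\bbC$ whose support is compact and contains infinitely many points.  Norms and inner products of functions are those of $L^2(\mu)$.  We write
\[
\varphi_n(z)=\varphi_n(z;\mu)=\kappa_nz^n+\cdots,\qquad\kappa_n>0,\quad n\geq0,
\]
for the orthonormal polynomials, and $\mcp$ for their closed linear span.  Multiplication by $z$ on $\mcp$ is the \textit{Bergman shift operator}.  Its matrix in the basis $\{\varphi_n\}_{n\geq0}$ is the Hessenberg matrix $M$ with entries $M_{jk}=\langle z\varphi_{k-1},\varphi_{j-1}\rangle$.  We use this basis to identify $\ell^2(\bbN)$ with $\mcp$.  Thus $P(M)$ is multiplication by $P$ for any polynomial $P$, and the right shift $\mcr$ acts by $\mcr\varphi_n=\varphi_{n+1}$.

A good deal is known about how the behavior of $M$ far along its diagonals reflects the measure.  For area measure on a Jordan region with piecewise analytic boundary and no cusps, Saff and Stylianopoulos \cite{Shift} showed that every diagonal of $M$ converges and identified the limits.  For general measures, limits along the diagonals are tied to ratio asymptotics of the polynomials (see \cite{SimHess,SimRel}).  On the real line, the Magic Formula of Damanik, Killip, and Simon \cite{Magic} characterizes an isospectral torus of periodic Jacobi matrices by an equation between a polynomial in the matrix and a sum of two powers of the shift.

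Our subject is a planar counterpart of that formula.  It involves the \textit{weak asymptotic measures} of $\mu$, which are the weak limits of subsequences of the probability measures $|\varphi_n|^2d\mu$.  The following is the main result of \cite{SimLem}, where it is Theorem 1.3.

\begin{theorem}[Simanek, \cite{SimLem}]\label{main}
Let $P$ be a monic polynomial of degree $q\geq1$ and let $r>0$.  Then $(P(M)-r\mcr^q)\mcr^n\rightarrow0$ strongly as $\nri$ if and only if
\begin{itemize}
\item[i)] $\kappa_n/\kappa_{n+q}\rightarrow r$ as $\nri$, and
\item[ii)] the lemniscate $\{z:|P(z)|=r\}$ contains the support of each weak asymptotic measure of $\mu$.
\end{itemize}
\end{theorem}

The substance of the theorem is the necessity of (ii).  The only earlier proof we know is the one in \cite{SimLem}, which uses all powers of $P(M)$.  It passes from the hypothesis to the limits $\|P(M)^k\varphi_n\|\rightarrow r^k$, $k\in\bbN$.  It then excludes mass outside the lemniscate by sending $k\rightarrow\infty$, through a lemma on banded Toeplitz matrices \cite[Lemma 4.1]{SimLem}.  A second argument by contradiction excludes mass inside.

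We give a direct proof that uses no powers of $P(M)$ and treats the two sides of the lemniscate at once.  With $P$ and $r$ fixed, set
\begin{equation}\label{defs}
a_n=\frac{\kappa_n}{\kappa_{n+q}},\qquad
\eps_n=\|P\varphi_n-r\varphi_{n+q}\|,\qquad
\delta_n=\big\|(|P|-r)\varphi_n\big\|.
\end{equation}
Strong convergence amounts to $\eps_n\rightarrow0$, and (ii) amounts to $\delta_n\rightarrow0$.  The idea is to estimate $\delta_n$ and $\delta_{n+q}$ together.  Expanding the squares and applying $2xy\leq x^2+y^2$ once gives
\begin{equation}\label{key}
\delta_n^2+\delta_{n+q}^2\leq\eps_n^2+\eps_{n+q}^2+2r(a_{n+q}-a_n),
\end{equation}
and the necessity of (ii) can be read off from this.

\vspace{2mm}

\noindent\textit{Remark.}  The expansion of $\eps_n^2$, and its use to prove that (i) and (ii) are sufficient, come from \cite{SimLem}.  The new step is (\ref{key}).  It is an elementary relative of the inequalities of Araki and Yamagami \cite{AY} and Kittaneh \cite{Kit}, which bound a difference of absolute values of operators in Hilbert--Schmidt norm.  We will not need their results.

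\vspace{2mm}

Since the proof consists of inequalities at fixed $n$, it also gives rates.

\begin{corollary}\label{rates}
With the notation (\ref{defs}), the following hold.
\begin{itemize}
\item[a)] For every $n\geq0$ we have $|a_n-r|\leq\eps_n$ and
\[
\delta_n^2\leq\eps_n^2+\eps_{n+q}^2+2r(\eps_n+\eps_{n+q}),\qquad
\eps_n^2\leq\delta_n^2+2r(\delta_n+|a_n-r|).
\]
\item[b)] If $P(M)-r\mcr^q$ is a Hilbert--Schmidt operator, then
\[
\sum_{n=0}^{\infty}\int(|P|-r)^2|\varphi_n|^2d\mu\leq\|P(M)-r\mcr^q\|_{HS}^2+qr^2.
\]
\end{itemize}
\end{corollary}

The principal application of Theorem \ref{main} in \cite{SimLem} is the next result, which is Theorem 1.6 there.  It applies, for instance, to area measure on $\{z:|P(z)|\leq r\}$.  Its original proof uses $q$ successive Christoffel transforms and results from \cite{SimRat}.  We will replace these by a single polynomial division.

\begin{theorem}[Simanek, \cite{SimLem}]\label{app}
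Let $P$ and $r$ be as in Theorem \ref{main}, and let $\supp(\mu)\subseteq\{z:|P(z)|\leq r\}$.  Assume that $\sum_{n\geq0}|\varphi_n(z;|P|^2\mu)|^2$ is bounded on each compact subset of $G=\{z:|P(z)|<r\}$.  Then $(P(M)-r\mcr^q)\mcr^n\rightarrow0$ strongly as $\nri$.
\end{theorem}

We deduce Theorem \ref{app} from Theorem \ref{main} in Section \ref{proofapp}, and we test the estimates of Corollary \ref{rates} on two examples in Section \ref{eg}.  Section \ref{proofmain} contains the proofs of Theorem \ref{main} and Corollary \ref{rates}.  It uses nothing from Sections \ref{proofapp} and \ref{eg} and may be read first.

\section{Proof of Theorem \ref{app}}\label{proofapp}

We will verify conditions (i) and (ii) of Theorem \ref{main}.  Let $K\subseteq G$ be compact and let $C_K$ bound the given series on $K$.  Expanding a polynomial $Q$ in the orthonormal polynomials of $|P|^2\mu$ and applying the Cauchy--Schwarz inequality gives
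\[
|Q(z)|^2\leq C_K\|PQ\|^2\leq r^2C_K\|Q\|^2,\qquad z\in K.
\]
The choice $Q=\sum_{n\leq N}\overline{\varphi_n(z)}\varphi_n$, with $N$ arbitrary, shows that $\sum_n|\varphi_n(z)|^2\leq r^2C_K$ on $K$.  By Vitali's theorem,
\begin{equation}\label{loc}
\varphi_n\rightarrow0\quad\mbox{uniformly on compact subsets of }G.
\end{equation}
Hence no weak asymptotic measure charges $G$, and (ii) holds (this is \cite[Proposition 2.1]{SimLem}).

For (i), divide $\varphi_{n+q}$ by $P$:
\[
\varphi_{n+q}=Pg_n+h_n,\qquad\deg h_n<q.
\]
The remainder $h_n$ is the Hermite interpolant of $\varphi_{n+q}$ at the zeros of $P$, all of which lie in $G$.  So (\ref{loc}) implies that the coefficients of $h_n$ tend to zero, and therefore $\|Pg_n\|\rightarrow1$.

Fix $s\in(0,r)$ and put $K_s=\{z:|P(z)|\leq s\}$.  On $\partial K_s$ we have $|g_n|=|\varphi_{n+q}-h_n|/s$, so $g_n\rightarrow0$ uniformly on $K_s$ by (\ref{loc}) and the maximum principle.  Since $g_n-a_n^{-1}\varphi_n$ has degree less than $n$, we obtain
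\[
\frac{s^2}{a_n^2}\leq s^2\|g_n\|^2\leq\|Pg_n\|^2+s^2\int_{K_s}|g_n|^2d\mu\longrightarrow1.
\]
Letting $s$ increase to $r$ shows that $\liminf_{\nri}a_n\geq r$.  On the other hand, $P\varphi_n-a_n\varphi_{n+q}$ has degree less than $n+q$, so $a_n\leq\|P\varphi_n\|\leq r$.  This proves (i).\qed

\section{Examples}\label{eg}

The estimates in Corollary \ref{rates}a lose a square root in each direction.  The following examples, in which $P(z)=z$ and $r=1$, show that neither loss can be avoided.

\vspace{2mm}

\noindent\textbf{Example.}  Fix $\rho\in(0,1)$, and let $\mu$ be the sum of the normalized arc-length measures on the circles $|z|=1$ and $|z|=\rho$.  Then $\varphi_n(z)=(1+\rho^{2n})^{-1/2}z^n$, so $z\varphi_n=a_n\varphi_{n+1}$ and
\[
\eps_n=1-a_n\sim\frac{1-\rho^2}{2}\,\rho^{2n},\qquad
\delta_n^2=\frac{(1-\rho)^2\rho^{2n}}{1+\rho^{2n}}.
\]
Thus $\delta_n$ has the exact order of $\sqrt{\eps_n}$.

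\vspace{2mm}

\noindent\textbf{Example.}  If $\mu$ is supported on the unit circle, then $\delta_n=0$ and $\eps_n^2=2(1-a_n)$, so the last estimate in Corollary \ref{rates}a is an equality.  Here $a_n^2=1-|\alpha_n|^2$, where the Verblunsky coefficients $\{\alpha_n\}_{n\geq0}$ may be any sequence in the open unit disk (see \cite[Chapter 1]{OPUC1}).  In particular, (ii) does not imply (i).

\section{Proof of the Main Theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
We first restate the theorem in the notation (\ref{defs}).  The operators $(P(M)-r\mcr^q)\mcr^n$ are uniformly bounded, and the $n$th one sends $\varphi_j$ to a vector of norm $\eps_{n+j}$.  Hence they tend to zero strongly if and only if $\eps_n\rightarrow0$.  Next, the probability measures on $\supp(\mu)$ form a weakly sequentially compact set.  So the limit points of $\{\delta_n^2\}$ are exactly the numbers $\int(|P|-r)^2d\gamma$ with $\gamma$ a weak asymptotic measure, and (ii) holds if and only if $\delta_n\rightarrow0$.  We must therefore show that
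\begin{equation}\label{goal}
\eps_n\rightarrow0\qquad\Longleftrightarrow\qquad a_n\rightarrow r\ \mbox{ and }\ \delta_n\rightarrow0.
\end{equation}

Comparing leading coefficients gives $a_n=\langle P\varphi_n,\varphi_{n+q}\rangle$.  Put $m_n=\int|P||\varphi_n|^2d\mu$.  By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\begin{split}
|a_n-r|&=|\langle P\varphi_n-r\varphi_{n+q},\varphi_{n+q}\rangle|\leq\eps_n,\\
|m_n-r|&=|\langle(|P|-r)\varphi_n,\varphi_n\rangle|\leq\delta_n.
\end{split}
\end{equation}
Expanding the squares gives $\eps_n^2=\|P\varphi_n\|^2-2ra_n+r^2$ and $\delta_n^2=\|P\varphi_n\|^2-2rm_n+r^2$, so
\begin{equation}\label{id}
\delta_n^2-\eps_n^2=2r(a_n-m_n).
\end{equation}

If $a_n\rightarrow r$ and $\delta_n\rightarrow0$, then $m_n\rightarrow r$ by (\ref{cs}), and hence $\eps_n\rightarrow0$ by (\ref{id}).

For the converse, observe that
\begin{equation}\label{amgm}
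2a_n\leq\int|P|\cdot2|\varphi_n||\varphi_{n+q}|\,d\mu\leq m_n+m_{n+q}.
\end{equation}
Adding the identities (\ref{id}) for $n$ and $n+q$ and using (\ref{amgm}), we obtain (\ref{key}):
\[
\delta_n^2+\delta_{n+q}^2\leq\eps_n^2+\eps_{n+q}^2+2r(a_{n+q}-a_n).
\]
If $\eps_n\rightarrow0$, then $a_n\rightarrow r$ by (\ref{cs}), so the right-hand side tends to zero and $\delta_n\rightarrow0$.
\end{proof}

\noindent\textit{Remark.}  Compactness of the support was used only to restate the theorem as (\ref{goal}).  Both (\ref{goal}) and Corollary \ref{rates}a hold for any measure with infinite support and finite moments of all orders.

\begin{proof}[Proof of Corollary \ref{rates}]
Part (a) follows by inserting (\ref{cs}) into (\ref{key}) and (\ref{id}).  For part (b), note that $\sum_n\eps_n^2=\|P(M)-r\mcr^q\|_{HS}^2$.  Thus $\eps_n\rightarrow0$, and so $m_n\rightarrow r$ by (\ref{goal}) and (\ref{cs}).  From (\ref{id}) and (\ref{amgm}) we have $\delta_n^2\leq\eps_n^2+r(m_{n+q}-m_n)$.  The last term telescopes, and $m_n\geq0$, so
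\[
\sum_{n=0}^{N-1}\delta_n^2\leq\sum_{n=0}^{N-1}\eps_n^2+r\sum_{n=N}^{N+q-1}m_n.
\]
Now let $N\rightarrow\infty$.
\end{proof}

\end{document}
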